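\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ceff}{c_{\mathrm{eff}}}

\begin{document}

\title[Subtheories of free boson chiral CFT models]{Classification of Conformal Subnets of Compact Type for Free Boson Chiral CFT Models of Arbitrary Rank}
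\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformal subnets of compact type of the net of $n$ chiral free bosons, for every $n$, in terms of simply laced root systems and closed subgroups of $\mathrm{O}(n)$. In particular, every subnet of finite index is a finite group orbifold. We also show that these subnets correspond exactly to the unitary subalgebras of the rank $n$ Heisenberg vertex operator algebra with effective central charge larger than $n-1$. For $n=2$ we obtain the list of all conformal subnets and all unitary subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

A unitary chiral conformal field theory (CFT) can be described by a conformal net of von Neumann algebras on the circle or by a unitary vertex operator algebra (VOA). For a strongly local VOA the two descriptions have the same subtheories: unitary subalgebras correspond bijectively to conformal subnets \cite{CKLW}. Determining all the subtheories of a given model is a basic problem, not least because subtheories are a source of new models.

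In four space-time dimensions, under natural assumptions, subtheories come from tensor factors and compact symmetry groups \cite{CC}. The reason is that sectors have permutation statistics, so that Doplicher--Roberts duality \cite{DR} applies. On the circle this argument breaks down. The subnets of finite index, and more generally those of compact type in the sense of \cite{Car04}, are fixed points of compact hypergroups \cite{Bis,BDG}. These hypergroups can be far from groups; see \cite{Arh,DJX} for recent work on Haagerup symmetry in lattice models. The general theory does not tell which of them act on a given net.

Complete lists are available at central charge $c=1$. The subtheories of one free boson were found in \cite{Car99,DG}, and those of all rank-one lattice models by Carpi, Gaudio and Hillier \cite{CGH}. For the related classification of $c=1$ theories see \cite{Car04,Xu} and the recent papers \cite{CGG,GR}. For $n\geq 2$ free bosons, the orbifolds by subgroups of $\mathrm{O}(n)$ have been studied in detail \cite{Lin}. To our knowledge there was no classification for any $n\geq2$, even for subnets of finite index.

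In this paper we classify the subnets of compact type of $n$ free bosons for every $n$. Each of them arises as follows. One chooses a simply laced root system $\Phi\subset\R^n$, possibly empty, and replaces the bosons in the span of $\Phi$ by the Casimir $\W$-algebra of $\Phi$. One then takes fixed points under a closed subgroup of $\mathrm{O}(n)$ preserving $\Phi$. Thus the free bosons have no exotic generalized orbifolds. We also prove that compact type follows from a condition on the character alone: the effective central charge of a unitary subalgebra is always an integer, and the subnet is of compact type exactly when this integer is $n$. For $n=2$ this gives all subtheories, without any assumption. For $n\geq3$ we do not classify the subalgebras whose effective central charge lies strictly between $1$ and $n$.

As in \cite{CGH}, we aim at a reduction to compact orbifolds. There, the product of a primary field with its conjugate is used to force a compact orbifold inside the unknown subalgebra, and Galois theory does the rest. That computation takes place in weight four and depends on the representation theory at $c=1$. We study instead the projection onto the subtheory of the product of a current with itself, in all weights at once. If the subtheory is large, this projection does not decay, and the currents lie in sectors of finite dimension. Since a current is a limit of descendants of charged vectors, these sectors have permutation statistics, and Galois theory can again be applied. The first step is modelled on the treatment of harmonic cocycles on groups of polynomial growth by Ozawa and Erschler \cite{Oz,EO}. It uses the multiple reflection method of statistical mechanics \cite{FILS}. The second step uses the loop operators of \cite{FRS}.

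Section \ref{sec:prelim} fixes the notation and collects the results that we quote. The classification of subnets of compact type is proved in Section \ref{sec:nets}. In Section \ref{sec:voa} we pass to VOAs, compute the effective central charge and treat rank two.

\section{Preliminaries}\label{sec:prelim}

For unitary VOAs, conformal nets and the correspondence $W\mapsto\A_W$ we refer to \cite{CKLW}. Scalar products are linear in the second variable.

\subsection{Heisenberg VOAs}\label{sub:heis}

Let $\h$ be a Euclidean space of dimension $n\geq1$. The Heisenberg VOA $M(\h)$ is generated by currents $J^v$, $v\in\h$, with $[J^v_k,J^w_l]=k(v,w)\delta_{k,-l}$. Its conformal vector $\nu$ has central charge $n$, and its group of unitary automorphisms is $\mathrm{O}(\h)$. We call a unitary subalgebra \emph{full} if it contains $\nu$.

It is enough to consider full subalgebras. Indeed, the projection of $\nu$ onto a unitary subalgebra $W$ is a Hermitian quasi-primary Virasoro vector, whose conformal Hamiltonian agrees with $L_0$ on $W$ \cite[Proposition 5.29]{CKLW}. It therefore equals $\frac12\sum a_{ij}J^i_{-1}J^j_{-1}\Omega$ for a real symmetric matrix $a$ with $a^2=a$, and $W$ is a full subalgebra of $M(a\h)$.

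For an even lattice $\Lambda\subset\h$ of any rank put $V(\Lambda)=V_\Lambda\otimes M(\Lambda^\perp)$. This extension of $M(\h)$ is strongly local \cite{CKLW,Gui}. The zero modes of its weight one vectors generate a compact connected Lie group $G_\Lambda$ of unitary automorphisms. The operators $e^{iJ_0^v}$ form a maximal torus of $G_\Lambda$, with fixed points $M(\h)$. The roots are the vectors $\alpha\in\Lambda$ with $(\alpha,\alpha)=2$.

\begin{ex}\label{ex:main}
By a \emph{root system} we mean a simply laced root system $\Phi\subset\h$ with $(\alpha,\alpha)=2$ for $\alpha\in\Phi$. It may be empty and need not span $\h$. With $Q=\Z\Phi$ we set
\[
\W_\Phi:=V(Q)^{G_Q}=\{a\in M(\h)\mid (e^\alpha)_{(0)}a=0\ \text{ for all }\alpha\in\Phi\}.
\]
This is the tensor product of $M(\Phi^\perp)$ with the Casimir algebras of the components of $\Phi$. Type $A_1$ gives the Virasoro VOA $L(1,0)$, and type $A_2$ gives the $\W_3$-algebra with $c=2$.

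Let $K\subseteq\mathrm{O}(\h)$ be a closed subgroup preserving $\Phi$. Then $\W_\Phi^K$ is a full unitary subalgebra. It equals $V(Q)^G$, where $G$ is the compact Lie group generated by $G_Q$ and the lifts of the elements of $K$. The Weyl group of $\Phi$ acts trivially on $\W_\Phi$.
\end{ex}

\subsection{Free boson nets and their subnets}

The net $\A=\A_{M(\h)}$ acts on the Fock space $\Hil$, with vacuum state $\omega$ and weight one subspace $\Hil_1$. It is generated by the Weyl operators $e^{iJ(f)}$, $f\in C^\infty(S^1,\h)$. We have $U(\gamma)J(f)U(\gamma)^*=J(f\circ\gamma^{-1})$ for $\gamma\in\mathrm{Diff}^+(S^1)$, and
\begin{equation}\label{eq:zero}
J(f)=0\quad\text{if $f$ is constant.}
\end{equation}
We write $\Delta_I$ and $\Theta_I$ for the modular operator and conjugation of an interval $I$. If $r_I$ is the corresponding reflection, then $\Theta_Ie^{iJ(f)}\Theta_I=e^{iJ(f\circ r_I)}$.

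The irreducible positive energy representations of $\A$ are the $\pi_\lambda$, $\lambda\in\h$, obtained by giving $J_0^v$ the value $(\lambda,v)$, see \cite{BMT,DX}. They act on $\Hil$ and have statistical dimension one. On $\A(I)$, $\pi_\lambda$ is implemented by $e^{iJ(g_I\lambda)}$ for a real function $g_I$ that does not depend on $\lambda$. The Virasoro generators in $\pi_\lambda$ are
\begin{equation}\label{eq:shift}
L_m^\lambda=L_m+J^\lambda_m+\tfrac12(\lambda,\lambda)\delta_{m,0}.
\end{equation}

Let $\B\subset\A$ be a \emph{full} subnet, that is, one containing the Virasoro subnet. The inclusions $\B(I)\subset\A(I)$ are then irreducible \cite[Section 3]{Car04}. The projection $P$ onto the vacuum space of $\B$ commutes with $\B$, with $U(\gamma)$ and with $\Theta_I$. The conditional expectations $E:\A(I)\to\B(I)$ are determined by $E(x)P=PxP$.

Since $L_0$ has finite-dimensional eigenspaces, $\Hil$ is a direct sum of irreducible representations of $\B$. We write $\Hil=\Hil_\fin\oplus\Hil_\infty$, according to whether their statistical dimension is finite or infinite. Both summands are invariant under $\Theta_I$. The subnet is of \emph{compact type} \cite{Car04} if it is full and $\Hil_\infty=0$. Every subnet of finite index is of compact type.

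The basic extension of $\B(I)\subset\A(I)$ is $\B(I')'$. It carries the dual operator valued weight $\hat E_I$, which is normal and satisfies $\hat E_I(xPy)=xy$ for $x,y\in\A(I)$. We use the following two results.

\begin{prop}[{\cite[Section 2]{ILP}}]\label{prop:ilp}
A projection $p$ commuting with $\B$ defines a representation of finite statistical dimension if and only if $\hat E_I(p)$ and $\hat E_{I'}(p)$ are bounded. In this case, for every $X\in\B(I')'$ with $X=PXp$ there is $\psi\in\A(I)$ with $X=P\psi$.
\end{prop}

\begin{theo}[{\cite{DR}, \cite[Section 3]{Car04}; see also \cite[Section 9]{BDG}}]\label{theo:galois}
Let $\B\subset\A$ be of compact type. Assume that the sectors of $\B$ in $\Hil$ generate a symmetric category with Bose statistics. Then there are a conformal net $\F\supset\A$, a compact group $G\subseteq\operatorname{Aut}\F$ and a closed subgroup $\sT\subseteq G$ such that $\B=\F^G$ and $\A=\F^{\sT}$.
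\end{theo}

\begin{lem}\label{lem:generate}
Assume $\Hil_1\subset\Hil_\fin$. Let $\mathcal C$ be the rigid tensor category generated by the irreducible subrepresentations of $\Hil$ that contain a nonzero vector of $\Hil_1$. Then every sector of $\B$ in $\Hil$ belongs to $\mathcal C$.
\end{lem}

\begin{proof}
Let $\Hil_{\mathcal C}$ be the sum of the isotypic components belonging to $\mathcal C$. For $\rho\in\mathcal C$ localized in $I$, consider the $\psi\in\A(I)$ such that $\psi b=\rho(b)\psi$ for all $b\in\B(\tilde I)$ and all $\tilde I\supset I$. By Proposition \ref{prop:ilp}, the operators $P\psi$ are exactly the intertwiners from $\Hil$ to $\rho$. As $\mathcal C$ has products and conjugates, the elements $\psi^*b$, $b\in\B(I)$, span a $*$-algebra, whose cyclic subspace is $\Hil_{\mathcal C}$. This algebra is invariant under the modular group. By Takesaki's theorem its weak closure is $\{x\in\A(I)\mid x\Omega\in\Hil_{\mathcal C}\}$. These algebras form a conformal subnet. The corresponding unitary subalgebra contains $\Hil_1$, so it is $M(\h)$.
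\end{proof}

\subsection{Three formulas}

Let $N$ be a von Neumann algebra with cyclic and separating vector $\Omega$ and modular operator $\Delta$. The spectral theorem gives, for $x\in N$, the well-known formula
\begin{equation}\label{eq:var}
\|\Delta^{1/4}x\Omega\|^2=\frac1\pi\int_0^\infty\inf_{y\in N}\bigl(\|(x-y)\Omega\|^2+t^{-1}\|y^*\Omega\|^2\bigr)\frac{dt}{\sqrt t}.
\end{equation}

Let $s\in\R\cup\{\infty\}$ be the Cayley coordinate on $S^1$, let $I$ be the half circle $-1<s<1$, and let $\alpha_t$ be the dilation $s\mapsto e^{-t}s$. In every conformal net, by \cite[Section 3]{BDL},
\begin{equation}\label{eq:bdl}
e^{-tL_0}\Delta_I^{1/4}x\Omega=\Delta_I^{1/4}\alpha_t(x)\Omega
\end{equation}
for $t\geq0$ and $x$ localized in $I$. After a rotation this applies to any half circle.

Finally, let $T(f)$ be the smeared energy-momentum field, with $T(1)=L_0$. It is essentially self-adjoint on the finite energy vectors, and bounded below if $f\geq0$ \cite{FH}. For $f>0$ put $\kappa=2\pi/\int_0^{2\pi}f^{-1}d\theta$ and $\gamma(\theta)=\kappa\int_0^\theta f^{-1}$. The transformation law of $T$ reads
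\begin{equation}\label{eq:schwarz}
U(\gamma)T(f)U(\gamma)^*=\kappa\Bigl(L_0-\frac n{24}\Bigr)+\frac n{48\pi}\int_0^{2\pi}\Bigl(f-\frac{f'^2}{f}\Bigr)d\theta .
\end{equation}

\section{The classification in the conformal net setting}\label{sec:nets}

Throughout this section $\B$ is a full subnet of $\A$. We first determine $\B$ when $\Hil_1\subset\Hil_\fin$. We then derive this inclusion from a lower bound on the character of $\B$.

\subsection{Currents in sectors of finite dimension}

\begin{prop}\label{prop:transparent}
Let $\sigma$ be an irreducible subrepresentation of $\B$ on $\Hil$ that contains a nonzero vector of $\Hil_1$. Then $\sigma$ has trivial monodromy with every representation $\rho$ of $\B$ of finite statistical dimension.
\end{prop}

\begin{proof}
Choose intervals $I_1,I_2$ with disjoint closures. Let $I_+$ and $I_-$ be the two intervals obtained by joining them through one of the two gaps. Localize $\rho$ and $\bar\rho$ in $I_1$, and let $R\in\B(I_1)$ be the standard isometry from the identity to $\rho\bar\rho$. Let $u$ be a unitary on the vacuum space of $\B$ that transports $\rho$ to $I_2$. By Haag duality $u$ lies both in $\B(I_+)$ and in $\B(I_-)$. For a representation $\pi$ of $\B$, the unitary $\pi_{I_+}(u)^*\pi_{I_-}(u)$ is the monodromy of $\pi$ and $\rho$ or its inverse \cite{FRS}. Its normalized partial trace is
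\[
D_\pi=\pi_{I_1}(R)^*\,\pi_{I_+}(u)^*\pi_{I_-}(u)\,\pi_{I_1}(R).
\]
This operator commutes with $\pi$. As the partial trace is faithful, $D_\pi=1$ if and only if the monodromy is trivial.

Let $D(\lambda)$ be this operator for the restriction of $\pi_\lambda$ to $\B$. It is strongly continuous in $\lambda$, because the local implementers of $\pi_\lambda$ are. Since $\B$ is full, it commutes with the operators \eqref{eq:shift}. The lowest eigenspace of $L_0^\lambda$ is $\C\Omega$, so $D(\lambda)\Omega=\chi(\lambda)\Omega$ for a continuous function $\chi$. We have $\chi(0)=1$, since the vacuum sector has trivial monodromy. Applying $L_{-1}^\lambda$ gives
\[
D(\lambda)J^\lambda_{-1}\Omega=\chi(\lambda)J^\lambda_{-1}\Omega .
\]
Put $\lambda=tv$, divide by $t$ and let $t\to0$. We find that $D(0)$ is the identity on $\Hil_1$. Its restriction $D_\sigma$ is a scalar, which must therefore be $1$.
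\end{proof}

\begin{theo}\label{theo:finite}
If $\Hil_1\subset\Hil_\fin$, then $\B$ is the net of one of the subalgebras $\W_\Phi^K$ of Example \ref{ex:main}.
\end{theo}

\begin{proof}
By Proposition \ref{prop:transparent}, the category $\mathcal C$ of Lemma \ref{lem:generate} is symmetric. Its generators have integer spin, so it has Bose statistics \cite{GL}. Theorem \ref{theo:galois} gives $\B=\F^G$ and $\A=\F^\sT$.

The sectors of $\A$ in $\F$ correspond to the irreducible representations of $\sT$, and each of them is some $\pi_\lambda$. Hence $\sT$ is abelian and its dual is a subgroup $\Lambda\subset\h$. The spectrum of $L_0$ in $\F$ is integral, so $\Lambda$ is an even lattice. By the uniqueness of the Doplicher--Roberts extension, $\F$ is the net of $V(\Lambda)$ and $\sT=\{e^{iJ_0^v}\}$. By \cite[Theorem 6.9]{CKLW}, $G$ acts on $V(\Lambda)$ by unitary automorphisms.

Let $G_1$ be the closed subgroup generated by the $G$-conjugates of $\sT$. It is connected and normal in $G$. It is contained in $G_\Lambda$, because $G$ normalizes $G_\Lambda$. Thus $\sT$ is a maximal torus of $G_1$, the roots of $G_1$ form a root system $\Phi\subset\Lambda$, and $V(\Lambda)^{G_1}=\W_\Phi$. Conjugacy of maximal tori gives $G=G_1N_G(\sT)$. The group $N_G(\sT)$ preserves $M(\h)=V(\Lambda)^\sT$ and acts there through a closed subgroup $K\subseteq\mathrm{O}(\h)$ preserving $\Phi$. Therefore $V(\Lambda)^G=\W_\Phi^K$.
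\end{proof}

\subsection{Currents in sectors of infinite dimension}

Let $\R_\pm$ be the half circles $\pm s>0$. Let $U_t$ implement $s\mapsto e^ts$, and put $y_t=U_tyU_t^*$. The \emph{mean} of a function of $t$ is the limit of its averages over $[0,\tau]$ as $\tau\to\infty$.

\begin{lem}\label{lem:mixing}
Let $y$ and $y'$ be elements of $\A$ localized in relatively compact subintervals of $\R_+$ and $\R_-$ respectively. For $\xi\in\Hil_\infty$, the mean of $(y_t\xi|Py'_t\xi)$ is zero.
\end{lem}

\begin{proof}
On the algebraic tensor product of $\A(\R_+)$ and $\A(\R_-)$ consider the form
\[
(a\otimes a'|x\otimes x')=\omega\bigl(E(a^*x)E(a'^*x')\bigr).
\]
It is positive semidefinite, by complete positivity of $E$ and locality. The dilations induce a continuous unitary group on the associated Hilbert space. If $x,x'$ are localized in relatively compact subintervals, then for large $|t|$ locality gives
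\[
(y_t\otimes {y'_t}^*|x\otimes x')=(x^*\Omega|\,y_t^*Py'_t\,x'\Omega).
\]
By the mean ergodic theorem, the averages of the left side over $[0,\tau]$ and over $[-\tau,0]$ have the same limit. By the Reeh--Schlieder property, the two averages of $y_t^*Py'_t$ therefore converge weakly to the same operator $D$. The first average shows that $D$ commutes with $\B(I)$ if $\infty\notin\bar I$, and the second shows this if $0\notin\bar I$. By additivity $D$ commutes with $\B$, hence with the M\"obius group.

Let $D_1$ be a weak limit point of the averages of $y_t^*Py_t$. The Schwarz inequality gives $DD^*\leq\|y'\|^2D_1$. Since $\hat E_{\R_+}(y_t^*Py_t)\leq\|y\|^2$, lower semicontinuity shows that $\hat E_{\R_+}(DD^*)$ is bounded. Rotating by $\pi$, we see that $\hat E_{\R_-}(DD^*)$ is bounded too. We apply Proposition \ref{prop:ilp} to the spectral projections of $DD^*$ for $[\epsilon,\infty)$. It follows that the range of $D$ lies in $\Hil_\fin$, so $(\xi|D\xi)=0$.
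\end{proof}

From now on we use the coordinate $x=\log s$ on $\R_+$. For $f\in C_c^\infty(\R,\h)$ and $\hat f(k)=\int f(x)e^{-ikx}dx$, the vacuum covariance is the thermal one:
\begin{equation}\label{eq:cov}
q(f):=\|J(f)\Omega\|^2=\frac1{8\pi^2}\int k\coth(\pi k)\,|\hat f(k)|^2\,dk .
\end{equation}

\begin{prop}\label{prop:concentration}
Let $v\in\h$ be a unit vector with $J^v_{-1}\Omega\in\Hil_\infty$. For a real $F\in C^\infty_c(\R)$ put $f_L(x)=F(x/L)v$ and $m(F)=\frac1{4\pi^2}\int F^2$. Then
\[
\lim_{L\to\infty}L^{-1}PJ(f_L)^2\Omega=m(F)\Omega .
\]
\end{prop}

\begin{proof}
Let $\mathcal K$ be the closed span of the vectors $J^v_{-k}\Omega$. It is contained in $\Hil_\infty$. For $\xi,\eta\in\mathcal K$, let $\xi\cdot\eta$ be the vector obtained by applying their creation operators to $\Omega$.

Let $g$ be a multiple of $v$ by a real test function on $\R_+$, and put $y=(e^{i\epsilon J(g)}-1)/(i\epsilon)$. Then $y_t\xi$ differs from $\xi\cdot U_tJ(g)\Omega$ by a vector of norm $O(\epsilon)$, uniformly in $t$, and by a multiple of $\Omega$ that tends to zero as $t\to\infty$. The same holds on $\R_-$. In both cases the vectors $J(g)\Omega$ are total in $\mathcal K$. Lemma \ref{lem:mixing} thus shows that the mean of $(\xi\cdot U_t\eta|P(\xi\cdot U_t\eta'))$ vanishes for all $\xi,\eta,\eta'\in\mathcal K$.

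Let $\Delta=\Delta_{\R_+}$. There are vectors $e_x=U_xe_0\in\mathcal K$ such that
\[
\Delta^{1/4}J(fv)\Omega=\int f(x)e_x\,dx,\qquad
(e_x|e_{x'})=C(x-x'),\quad C(x)=\frac1{16\pi^2\cosh^2(x/2)} .
\]
By the above, the bounded even function $\varphi(t)=\|P(e_0\cdot e_t)\|$ has mean zero. Put
\begin{align*}
k_P&=(e_x\cdot e_y|P(e_{x'}\cdot e_{y'})),\\
k_1&=(e_x\cdot e_y|e_{x'}\cdot e_{y'})=C(x-x')C(y-y')+C(x-y')C(y-x').
\end{align*}

We claim that $0\leq k_P\leq k_1$. By the Bisognano--Wichmann property, $k_P$ is the value of
\[
({:}J^v(s_1)J^v(s_2){:}\,\Omega\,|\,P\,{:}J^v(s_3)J^v(s_4){:}\,\Omega)
\]
at $(-e^x,-e^y,e^{x'},e^{y'})$, times a Jacobian. The same holds for $k_1$ without $P$. So $k_P/k_1$ is a M\"obius invariant of the two unordered pairs of points. These pairs do not interlace. If $x\neq y$ and $x'\neq y'$, a M\"obius transformation therefore moves them to a position with $x=x'$ and $y=y'$. There the claim holds because $P$ is a projection. The remaining cases follow by continuity.

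We also have $k_P\leq\mathrm{const}\cdot\varphi(x-y)$, and so $k_P\leq\mathrm{const}\cdot k_1^{1/2}\varphi(x-y)^{1/2}$. The integral of $k_1^{1/2}$ over $x',y'$ is bounded uniformly in $x,y$. With $\xi_L=\Delta^{1/4}J(f_L)\Omega$ we obtain
\[
\|P(\xi_L\cdot\xi_L)\|^2\leq\mathrm{const}\iint|F(x/L)F(y/L)|\,\varphi(x-y)^{1/2}dx\,dy=o(L^2).
\]
Now $\log\Delta$ is a multiple of the frequency $k$, and $\hat f_L$ concentrates at $k=0$. Hence $\|\xi_L-J(f_L)\Omega\|^2=o(L)$ and $q(f_L)/L\to m(F)$. The result follows from $J(f)^2\Omega=J(f)\Omega\cdot J(f)\Omega+q(f)\Omega$.
\end{proof}

\subsection{Comparison of thermal states}

For a bounded interval $I\subset\R$ put $\fA(I)=\A(e^I)$ and $\fB(I)=\B(e^I)$. These nets on the line carry translations and an antilinear reflection $\vartheta$ over $x\mapsto-x$, given by the modular conjugation of $-1<s<1$.

If $|I|<L$, the chart $x\mapsto e^{2\pi ix/L}$ defines a normal embedding $\iota_L$ of $\fA(I)$ into $B(\Hil)$. It is implemented by a diffeomorphism, so it respects $\B$ and $E$. For $a\in\fA(I)$ and $b\in\fB(I)$ we set
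\begin{gather*}
\varrho_L=\exp\Bigl(-\frac{4\pi^2}L\Bigl(L_0-\frac n{24}\Bigr)\Bigr),\qquad
\omega_L(a)=\frac{\Tr(\varrho_L\iota_L(a))}{\Tr\varrho_L},\\
Z(L,b)=\Tr(P\varrho_L\iota_L(b)),\qquad z(L)=e^{-nL/24}Z(L,1).
\end{gather*}
These functionals are translation invariant. The modular transformation of the Dedekind function gives
\begin{equation}\label{eq:eta}
\Tr\varrho_L\sim(2\pi/L)^{n/2}e^{nL/24}\qquad(L\to\infty).
\end{equation}
Our aim is to bound $Z(L,b)$ in terms of $\omega(b)$.

Let $N$ be the algebra of a half circle in the vacuum representation of any conformal net, with modular objects $\Delta,\Theta$. The natural cone $\mathcal P_k$ of $M_k(N)$ is the closure of the set of matrices $(\Delta^{1/4}x_{ab}\Omega)$ with $(x_{ab})\in M_k(N)_+$. It is self-dual. Call a matrix $(X_{ij})_{i,j=1,2}$ of bounded operators \emph{admissible} if the map $(\xi_{ab})\mapsto(X_{i(a)i(b)}\xi_{ab})$ preserves $\mathcal P_k$ for every $k$ and every $i:\{1,\dots,k\}\to\{1,2\}$.

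Admissibility is preserved by entrywise products and strong limits. The matrix $(x_i\Theta x_j\Theta)$ is admissible for $x_1,x_2\in N$. So is the constant matrix given by an automorphism of the net, and, by \eqref{eq:bdl}, the constant matrix $e^{-tL_0}$.

\begin{lem}\label{lem:trace}
If $(X_{ij})$ is admissible and its entries are of trace class, then $(\Tr X_{ij})$ is positive semidefinite.
\end{lem}

\begin{proof}
By the split property \cite{MTW}, $N$ is generated by an increasing sequence of full matrix algebras $N_m$. Let $\Delta_m$ be the modular operator of $\omega|_{N_m}$, and define $V_m\Delta_m^{1/4}x\Omega=\Delta^{1/4}x\Omega$ for $x\in N_m$. By \eqref{eq:var} and Kaplansky's theorem, $\|\Delta_m^{1/4}x\Omega\|$ decreases to $\|\Delta^{1/4}x\Omega\|$. So $V_m$ is a contraction. For $\xi=\Delta^{1/4}x\Omega$ we have $\|V_m^*\xi\|\geq\|\xi\|^2/\|\Delta_m^{1/4}x\Omega\|$, hence $V_mV_m^*\to1$ strongly. Thus $\Tr X_{ij}$ is the limit of the traces of $Y_{ij}=V_m^*X_{ij}V_m$.

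Both $V_m$ and, by self-duality, $V_m^*$ preserve the natural cones. Identify the standard space of $N_m$ with a space of matrices, with matrix units $e_{ab}$. Admissibility shows that the block matrix with $((i,a),(j,b))$-entry $Y_{ij}(e_{ab})$ is positive. Hence so is the matrix $\sum_{a,b}Y_{ij}(e_{ab})_{ab}=\Tr Y_{ij}$.
\end{proof}

\begin{prop}\label{prop:rp}
For $i=1,2$ let $b_i\in\fB(I_i)$ with $\bar I_i\subset(0,\ell_i)$. Then the matrix with entries $Z(\ell_i+\ell_j,b_i\vartheta(b_j))$ is positive semidefinite.
\end{prop}

\begin{proof}
We work on $P\Hil$, with $N$ the algebra of $\B$ for $0<\theta<\pi$. For small $\epsilon>0$ choose $g_i\geq0$ in $C_c^\infty((0,\pi))$ such that $2\pi\int_0^\pi(\epsilon+g_i)^{-1}d\theta=\ell_i$. Put $f_{ij}(\theta)=\epsilon+g_i(\theta)+g_j(-\theta)$. The Trotter formula gives
\[
e^{-T(f_{ij})}=\lim_{k\to\infty}\bigl(e^{-\epsilon L_0/k}\,e^{-T(g_i)/k}\,\Theta e^{-T(g_j)/k}\Theta\bigr)^k .
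\]
Since $e^{-T(g_i)/k}\in N$, this matrix is admissible.

Let $x_i\in N$ correspond to $b_i$ under the chart $x=2\pi\int_0^\theta(\epsilon+g_i)^{-1}$. By Lemma \ref{lem:trace}, the matrix $\Tr(e^{-T(f_{ij})}x_i\Theta x_j\Theta)$ is positive semidefinite. Apply \eqref{eq:schwarz} to $f_{ij}$. Here $\kappa=4\pi^2/L$ with $L=\ell_i+\ell_j$, and $U(\gamma)$ carries $x_i\Theta x_j\Theta$ to $\iota_L(b_i\vartheta(b_j))$. The integral term in \eqref{eq:schwarz} is a sum $c_i+c_j$ of real contributions from the two half circles. So the trace equals $e^{-c_i-c_j}Z(\ell_i+\ell_j,b_i\vartheta(b_j))$.
\end{proof}

The next estimate concerns only the free field.

\begin{lem}\label{lem:decouple}
Fix $0<2r<\ell$, $d>0$ and $\eta\geq0$. Let $p=p_1\cdots p_m$, where $p_j$ is a projection in $\fA(((j-1)\ell+r,j\ell-r))$ with $\omega(p_j)\leq\eta$. With $L=m\ell+d$ we have
\[
\omega_L(p)^{1+n/2}\leq C\,L^{3n/2}(\eta+2e^{-r})^m,
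\]
where $C$ does not depend on $m$ or on the $p_j$.
\end{lem}

\begin{proof}
Let $N$ be the algebra of $\A$ for $-1<s<1$, with modular operator $\Delta$. For $a\in\fA((-t,0))$ define
\[
S(t,a)\,\Delta^{1/4}y\Omega=\Delta^{1/4}a\,\alpha_t(y)\Omega\qquad(y\in N).
\]
As $a$ commutes with $\alpha_t(N)$, formula \eqref{eq:var} gives $\|S(t,a)\|\leq\|a\|$. Moreover
\[
S(t,a)S(t',a')=S(t+t',a\alpha_t(a')),\quad S(t,1)=e^{-tL_0},\quad(\Omega|S(t,a)\Omega)=\omega(a).
\]
The operator $e^{-rL_0}$ is within $e^{-r}$ of the projection onto $\Omega$. So each $p_j$, translated to $(-\ell+r,-r)$, satisfies $\|S(\ell,p_j)\|\leq\eta+2e^{-r}$. Translate $p$ to $I=(-m\ell,0)$, and consider the normal functional $\tilde\omega(a)=\Tr S(L,a)/\Tr e^{-LL_0}$ on $\fA(I)$. Then
\begin{equation}\label{eq:tilde}
|\tilde\omega(p)|\leq\Tr(e^{-dL_0})\,(\eta+2e^{-r})^m .
\end{equation}

We compute $\tilde\omega$ on $a=e^{iJ(f)}$. Put $q(f,g)=\operatorname{Re}(J(f)\Omega|J(g)\Omega)$ and $\xi_g=i\Delta^{1/4}J(g)\Omega$, for $g$ supported in $-1<s<1$. On coherent vectors,
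\[
S(L,a)\Exp(\xi_g)=e^{-q(f)/2+\phi(\xi_g)}\Exp(\xi_f+e^{-LL_0}\xi_g),\qquad\phi(\xi_g)=-q(f,\alpha_Lg).
\]
Here $\phi$ extends to a bounded linear functional, as $S(L,a)$ is bounded. The usual trace formula on Fock space, together with $e^{-jLL_0}\xi_f=\xi_{\alpha_{jL}f}$, gives
\[
\tilde\omega(a)=\exp\Bigl(-\tfrac12q(f)+\phi\bigl((1-e^{-LL_0})^{-1}\xi_f\bigr)\Bigr)=\exp\Bigl(-\tfrac12\sum_{j\in\Z}q(f,\alpha_{jL}f)\Bigr).
\]
By \eqref{eq:cov} and Poisson summation, the last sum is
\[
\frac1{4\pi L}\sum_{k\in(2\pi/L)\Z}k\coth(\pi k)|\hat f(k)|^2 .
\]
The terms with $k\neq0$ form the covariance of $\omega_L$. The term $k=0$ is $|\hat f(0)|^2/(4\pi^2L)$. Hence $\tilde\omega$ is the average of the states $\omega_L\circ\beta_\mu$, where $\beta_\mu(e^{iJ(f)})=e^{i(\mu,\hat f(0))}e^{iJ(f)}$ and $\mu\in\h$ is a centered Gaussian vector with covariance $(4\pi^2L)^{-1}$.

In the representation $\iota_L$, $\beta_\mu$ is implemented by $e^{iJ(h\mu)}$, where $h$ is a real function on $\R/L\Z$ with a fixed constant slope on $I$. The complement of $I$ has length $d$, so we may take $h$ and $h'$ to be $O(L)$. The variance of $J(h\mu)$ in the Gibbs state is then $O(L^3|\mu|^2)$. Writing square roots of probabilities as Hilbert--Schmidt norms, we get
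\[
|\omega_L(\beta_\mu(p))^{1/2}-\omega_L(p)^{1/2}|\leq C_1L^{3/2}|\mu| .
\]
So $\omega_L(\beta_\mu(p))\geq\omega_L(p)/4$ on the ball of radius $\omega_L(p)^{1/2}/(2C_1L^{3/2})$. On this ball the Gaussian density is bounded below, uniformly in $m$. Thus $\tilde\omega(p)\geq C_2L^{-3n/2}\omega_L(p)^{1+n/2}$ with $C_2>0$, and \eqref{eq:tilde} completes the proof.
\end{proof}

\begin{prop}\label{prop:domination}
Let $0<2r<\ell<L$ and let $b\in\fB((r,\ell-r))$ be a projection. Then
\[
\frac{Z(L,b)}{Z(L,1)}\leq\frac{z(L-\ell)}{z(L)}\,\bigl(\omega(b)+2e^{-r}\bigr)^{2/(n+2)} .
\]
\end{prop}

\begin{proof}
Put $d=L-\ell$ and $w_1=b$. For $m$ a power of two, let $w_{2m}$ be the translate of $w_m\vartheta(w_m)$ by $m\ell$. Then $w_m$ is a product as in Lemma \ref{lem:decouple}, with $\eta=\omega(b)$. Proposition \ref{prop:rp}, for the pairs $(m\ell+d/2,w_m)$ and $(d/2,1)$, gives
\[
Z(m\ell+d,w_m)^2\leq Z(2m\ell+d,w_{2m})\,Z(d,1).
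\]
By iteration, $Z(L,b)\leq Z(d,1)^{1-1/m}Z(m\ell+d,w_m)^{1/m}$. Since $P$ commutes with $\B$ and with $L_0$,
\[
Z(m\ell+d,w_m)\leq\omega_{m\ell+d}(w_m)\,\Tr\varrho_{m\ell+d}.
\]
Let $m\to\infty$. By \eqref{eq:eta} and Lemma \ref{lem:decouple},
\[
Z(L,b)\leq Z(d,1)\,e^{n\ell/24}\bigl(\omega(b)+2e^{-r}\bigr)^{2/(n+2)} .\qedhere
\]
\end{proof}

\subsection{The classification}

We can now prove the main step.

\begin{theo}\label{theo:growth}
Assume that there are $c,a>0$ such that
\begin{equation}\label{eq:poly}
\Tr(Pe^{-tL_0})\geq c\,t^a\Tr(e^{-tL_0})\qquad(0<t\leq1).
\end{equation}
Then $\Hil_1\subset\Hil_\fin$.
\end{theo}

\begin{proof}
Suppose not. The space $\Hil_1\cap\Hil_\infty$ is then nonzero and invariant under the modular conjugation of a half circle. So it contains $J^v_{-1}\Omega$ for some unit vector $v\in\h$.

Choose $\delta>0$ and real functions $F_1,F_2\in C_c^\infty(\R)$ with the following properties. Each is supported in an open interval of length $1-3\delta$, their periodizations add up to $1$ on $\R/\Z$, and $m(F_1)>m(F_2)$. Fix $m_0$ strictly between these two values.

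By \eqref{eq:eta} and \eqref{eq:poly}, $z(L)$ is bounded below by a negative power of $L$ for large $L$. Hence there is $C_0$ such that $z(\delta L)\leq C_0z(L)$ for infinitely many $L$ of the form $\delta^{-j}$, $j\geq1$. We let $L\to\infty$ along these values.

Put $f_i(x)=F_i(x/L)v$. For $R>0$ define
\[
O_i=E\bigl(\min(J(f_i)^2/L,R)\bigr),\qquad b_1=1_{[0,m_0]}(O_1),\quad b_2=1_{(m_0,\infty)}(O_2).
\]
In the vacuum, $J(f_i)/\sqrt L$ is Gaussian with bounded variance. So Proposition \ref{prop:concentration} shows that $\limsup_L\|(O_i-m(F_i))\Omega\|$ tends to zero as $R\to\infty$. By Chebyshev's inequality the same holds for $\limsup_L\omega(b_i)$. After a translation, we apply Proposition \ref{prop:domination} with $\ell=(1-\delta)L$ and $r=\delta L$. For large $R$ and then large $L$ it gives
\begin{equation}\label{eq:contra}
Z(L,b_i)<\tfrac12Z(L,1)\qquad(i=1,2).
\end{equation}

On the circle $\R/L\Z$, however, $f_1+f_2$ is constant. By \eqref{eq:zero}, the images of $J(f_1)$ and $J(f_2)$ under $\iota_L$ differ by a sign. Since $E(x)P=PxP$, the operators $\iota_L(O_1)$ and $\iota_L(O_2)$ agree on $P\Hil$. Therefore $Z(L,b_1)+Z(L,b_2)=Z(L,1)$, which contradicts \eqref{eq:contra}.
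\end{proof}

\begin{theo}\label{theo:nets}
For a full subnet $\B$ of the net $\A$ of $n$ free bosons the following are equivalent.
\begin{itemize}
\item[(i)] $\B\subset\A$ is of compact type.
\item[(ii)] The bound \eqref{eq:poly} holds for some $c,a>0$.
\item[(iii)] $\B$ is the net of $\W_\Phi^K$, for a root system $\Phi\subset\h$ and a closed subgroup $K\subseteq\mathrm{O}(\h)$ preserving $\Phi$.
\end{itemize}
\end{theo}

\begin{proof}
Both (i) and (ii) imply (iii), by Theorems \ref{theo:finite} and \ref{theo:growth}. Assume (iii), and write $\W_\Phi^K=V(Q)^G$ as in Example \ref{ex:main}. The sectors of $\B$ in the vacuum space of $V(Q)$ correspond to the irreducible representations of $G$ and have the same dimensions \cite[Section 3]{Car04}. This proves (i).

For (ii), let $\chi_t(g)=\Tr_{V(Q)}(ge^{-tL_0})$, so that $\Tr(Pe^{-tL_0})=\int_G\chi_t(g)\,dg$. By Lemma \ref{lem:trace}, $\chi_t\geq0$. The Lie algebra of $G$ acts by sums of zero modes of currents and infinitesimal rotations of $Q^\perp$. These are bounded by multiples of $1+L_0$. Since $\log\chi_t(1)$ is convex, nonnegative and $O(1/t)$, the mean energy is $O(t^{-2})$. Hence $\chi_t(g)\geq\chi_t(1)/2$ on a ball of radius $\epsilon t^2$ about the identity, with $\epsilon>0$ fixed. As $\chi_t(1)\geq\Tr_\Hil e^{-tL_0}$, we obtain \eqref{eq:poly} for every $a>2\dim G$.
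\end{proof}

\begin{cor}
The subnets of finite index of $\A$ are exactly the orbifolds $\A^K$ with $K\subset\mathrm{O}(\h)$ finite.
\end{cor}

\begin{proof}
Such orbifolds have finite index. Conversely, a subnet of finite index comes from some $\W_\Phi^K$. If $\alpha\in\Phi$, this is contained in $L(1,0)\otimes M(\alpha^\perp)$, under which $M(\h)$ has infinitely many irreducible summands. So $\Phi$ is empty, and the index is the order of $K$.
\end{proof}

\section{The classification in the VOA setting}\label{sec:voa}

We now compare \eqref{eq:poly} with the \emph{effective central charge}
\[
\ceff(W)=\lim_{t\to0}\frac{6t}{\pi^2}\log\Tr_We^{-tL_0}.
\]
Identify $M(\h)$ with the ring of differential polynomials in $u_1,\dots,u_n$ by sending $J^i_{-k-1}$ to $\partial^ku_i/k!$. Then $L_{-1}=\partial$, and $a_{(-1)}b$ equals $ab$ up to terms of lower polynomial degree. So the terms of top degree of the elements of a unitary subalgebra $W$ span a differential subring $R$, which has the same character as $W$. Let $\mathbb F$ be its field of fractions, and let $r$ be the differential transcendence degree of $\mathbb F$ over $\C$, see \cite[Chapter II]{Kol}. Angle brackets denote generated differential fields.

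\begin{prop}\label{prop:rank}
The limit $\ceff(W)$ exists and equals $r$. If $r=n$, then \eqref{eq:poly} holds.
\end{prop}

\begin{proof}
The ring $R$ contains $r$ differentially independent homogeneous elements, of weights $d_1,\dots,d_r$ say. Thus
\[
\Tr_We^{-tL_0}\geq\prod_{i=1}^r\prod_{k\geq d_i}(1-e^{-tk})^{-1}.
\]
This gives the lower bound for $\ceff$, and \eqref{eq:poly} if $r=n$.

After renumbering, $u_{r+1},\dots,u_n$ are differentially independent over $\mathbb F$. So $\mathbb F$ and $\C\langle u_{r+1},\dots,u_n\rangle$ are linearly disjoint over $\C$. A basis of the weight $m$ part of $R$ therefore remains linearly independent over the latter field. Its elements are combinations, over that field, of differential monomials in $u_1,\dots,u_r$ of weight at most $m$. Hence
\[
\Tr_We^{-tL_0}\leq(1-e^{-t})^{-1}\prod_{k\geq1}(1-e^{-tk})^{-r},
\]
which gives the upper bound.
\end{proof}

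\begin{lem}\label{lem:rankone}
If $n\geq2$, $W$ is full and $\ceff(W)=1$, then $W$ is the Virasoro subalgebra $L(n,0)$.
\end{lem}

\begin{proof}
Put $\tau=\sum u_i^2\in R$, $\mathbb F_1=\C\langle\tau\rangle$ and $\mathbb F_2=\C\langle u_2,\dots,u_n\rangle$. The field $\C\langle u_1,\dots,u_n\rangle$ is obtained from $\mathbb F_1\mathbb F_2$ by adjoining a square root of $\tau-\sum_{i\geq2}u_i^2$. Since $r=1$, the elements $u_2,\dots,u_n$ are differentially independent over $\mathbb F$. As a polynomial in $u_2$, the element $\tau-\sum_{i\geq2}u_i^2$ has simple roots, so it is not a square in $\mathbb F\mathbb F_2$. Thus $\mathbb F\mathbb F_2=\mathbb F_1\mathbb F_2$, and linear disjointness gives $\mathbb F=\mathbb F_1$.

Write an element of $R$ as $A/B$, with $A,B$ coprime polynomials in $\tau,\dots,\partial^k\tau$. These $k+1$ functions take every tuple of values on complex jets. Indeed, as $n\geq2$, one can choose $u\neq0$ with any given value of $\tau$, and then solve successively for the derivatives of $u$. So $A$ vanishes wherever $B$ does, and $B$ is constant. Hence $R=\C[\tau,\partial\tau,\dots]$, and $W$ has the same character as its subalgebra $L(n,0)$.
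\end{proof}

Proposition \ref{prop:rank} and Theorem \ref{theo:nets} give the classification in every rank.

\begin{theo}\label{theo:voa}
The unitary subalgebras $W\subseteq M(\h)$ with $\ceff(W)>n-1$ are exactly the $\W_\Phi^K$, where $\Phi\subset\h$ is a root system and $K\subseteq\mathrm{O}(\h)$ is a closed subgroup preserving $\Phi$.
\end{theo}

\begin{proof}
If $\ceff(W)>n-1$, then $r=n$ and \eqref{eq:poly} holds. Also $W$ is not contained in $M(\h')$ for any proper subspace $\h'$, so it is full by Subsection \ref{sub:heis}. Theorem \ref{theo:nets} now applies. Conversely, \eqref{eq:poly} implies $\ceff(W)=n$.
\end{proof}

For $n=1$ we recover the subalgebras $M(1)$, $M(1)^+$ and $L(1,0)$ of \cite{Car99,DG}, where $M(1)=M(\R)$ and $+$ denotes the fixed points of $-1$. In rank two nothing is left out.

\begin{theo}\label{theo:ranktwo}
Up to the action of $\mathrm{O}(2)$, the nontrivial unitary subalgebras of $M(\R^2)=M(1)\otimes M(1)$ are the following.
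\begin{itemize}
\item[(i)] The subalgebras $M(1)$, $M(1)^+$ and $L(1,0)$ of the first tensor factor.
\item[(ii)] The Virasoro subalgebra $L(2,0)$.
\item[(iii)] The fixed point subalgebras $M(\R^2)^K$, with $K\subseteq\mathrm{O}(2)$ closed.
\item[(iv)] $L(1,0)\otimes M(1)$ and $L(1,0)\otimes M(1)^+$.
\item[(v)] $L(1,0)\otimes L(1,0)$ and its fixed points under the flip.
\item[(vi)] The $\W_3$-algebra $\W_{A_2}$ and its fixed points under $-1$.
\end{itemize}
The associated nets are all the nontrivial conformal subnets of the net of two free bosons.
\end{theo}

\begin{proof}
A nontrivial subalgebra that is not full is a full subalgebra of the Heisenberg VOA of a line, which gives (i). A full subalgebra has $\ceff\in\{1,2\}$. The value $1$ gives (ii) by Lemma \ref{lem:rankone}. For the value $2$ we use Theorem \ref{theo:voa}. The empty root system gives (iii). The other root systems in $\R^2$ have type $A_1$, $A_1\times A_1$ or $A_2$. In each case the Weyl group has index two in the stabilizer of $\Phi$ in $\mathrm{O}(2)$, and we obtain (iv), (v) and (vi) respectively. The last assertion follows from \cite[Theorem 7.5]{CKLW}.
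\end{proof}

\begin{rem}
For $n\geq3$ there are full subalgebras with $1<\ceff<n$, for instance $L(2,0)\otimes M(\R^{n-2})$. By Theorem \ref{theo:nets} they are never of compact type. We expect all of them to be orbifolds of tensor products of some $\W_\Phi$ with Virasoro algebras $L(m,0)$, $m\geq2$, but we have not proved this.
\end{rem}

\begin{thebibliography}{CKLW}

\bibitem[Arh]{Arh} C. Arhancet, Haagerup symmetry in a rank-six lattice conformal field theory, arXiv:2612.01059.

\bibitem[Bis]{Bis} M. Bischoff, Generalized orbifold construction for conformal nets, \emph{Rev. Math. Phys.} 29 (2017).

\bibitem[BDG]{BDG} M. Bischoff, S. Del Vecchio, L. Giorgetti, Compact hypergroups from discrete subfactors, \emph{J. Funct. Anal.} 281 (2021).

\bibitem[BDL]{BDL} D. Buchholz, C. D'Antoni, R. Longo, Nuclearity and thermal states in conformal field theory, \emph{Comm. Math. Phys.} 270 (2007).

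\bibitem[BMT]{BMT} D. Buchholz, G. Mack, I. Todorov, The current algebra on the circle as a germ of local field theories, \emph{Nucl. Phys. B Proc. Suppl.} 5B (1988).

\bibitem[Car99]{Car99} S. Carpi, Classification of subsystems for the Haag--Kastler nets generated by $c=1$ chiral current algebras, \emph{Lett. Math. Phys.} 47 (1999).

\bibitem[Car04]{Car04} S. Carpi, On the representation theory of Virasoro nets, \emph{Comm. Math. Phys.} 244 (2004).

\bibitem[CC]{CC} S. Carpi, R. Conti, Classification of subsystems for local nets with trivial superselection structure, \emph{Comm. Math. Phys.} 217 (2001).

\bibitem[CGG]{CGG} S. Carpi, T. Gaudio, L. Giorgetti, Algebra objects in direct limit completions of compact Lie group duals and the classification of $c=1$ vertex operator algebras, arXiv:2609.00347.

\bibitem[CGH]{CGH} S. Carpi, T. Gaudio, R. Hillier, Classification of unitary vertex subalgebras and conformal subnets for rank-one lattice chiral CFT models, \emph{J. Math. Phys.} 60 (2019).

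\bibitem[CKLW]{CKLW} S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, From vertex operator algebras to conformal nets and back, \emph{Mem. Amer. Math. Soc.} 254 (2018).

\bibitem[DG]{DG} C. Dong, R. L. Griess, Rank one lattice type vertex operator algebras and their automorphism groups, \emph{J. Algebra} 208 (1998).

\bibitem[DJX]{DJX} C. Dong, X. Jiao, F. Xu, On the Haagerup vertex operator algebras, arXiv:2611.04778.

\bibitem[DX]{DX} C. Dong, F. Xu, Conformal nets associated with lattices and their orbifolds, \emph{Adv. Math.} 206 (2006).

\bibitem[DR]{DR} S. Doplicher, J. E. Roberts, Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics, \emph{Comm. Math. Phys.} 131 (1990).

\bibitem[EO]{EO} A. Erschler, N. Ozawa, Finite-dimensional representations constructed from random walks, \emph{Comment. Math. Helv.} 93 (2018).

\bibitem[FH]{FH} C. J. Fewster, S. Hollands, Quantum energy inequalities in two-dimensional conformal field theory, \emph{Rev. Math. Phys.} 17 (2005).

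\bibitem[FRS]{FRS} K. Fredenhagen, K.-H. Rehren, B. Schroer, Superselection sectors with braid group statistics and exchange algebras II, \emph{Rev. Math. Phys.}, Special Issue (1992).

\bibitem[FILS]{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} 62 (1978).

\bibitem[GR]{GR} T. Gannon, B. C. Rayhaun, Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras, arXiv:2609.00122.

\bibitem[Gui]{Gui} B. Gui, Categorical extensions of conformal nets, \emph{Comm. Math. Phys.} 383 (2021).

\bibitem[GL]{GL} D. Guido, R. Longo, The conformal spin and statistics theorem, \emph{Comm. Math. Phys.} 181 (1996).

\bibitem[ILP]{ILP} M. Izumi, R. Longo, S. Popa, A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras, \emph{J. Funct. Anal.} 155 (1998).

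\bibitem[Kol]{Kol} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem[Lin]{Lin} A. R. Linshaw, Invariant theory and the Heisenberg vertex algebra, \emph{Int. Math. Res. Not.} (2012).

\bibitem[MTW]{MTW} V. Morinelli, Y. Tanimoto, M. Weiner, Conformal covariance and the split property, \emph{Comm. Math. Phys.} 357 (2018).

\bibitem[Oz]{Oz} N. Ozawa, A functional analysis proof of Gromov's polynomial growth theorem, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018).

\bibitem[Xu]{Xu} F. Xu, Strong additivity and conformal nets, \emph{Pacific J. Math.} 221 (2005).

\end{thebibliography}

\end{document}
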